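\documentclass[a4paper,oneside,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\slab}{\mathbb{S}_k}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\lr}[1]{\overset{#1}{\longleftrightarrow}}
\newcommand{\nlr}[1]{\overset{#1}{\nleftrightarrow}}
\newcommand{\Pp}[1]{\mathbf{P}_p\big[#1\big]}

\title{A short proof that critical Bernoulli percolation on slabs has no infinite cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

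\begin{abstract}
We give a short proof of the theorem of Duminil-Copin, Sidoravicius and Tassion
that Bernoulli percolation on $\bbZ^2\times\{0,\dots,k\}$ does not percolate at
its critical point. Their surgery on lexicographically minimal paths is replaced
by the observation that three sets have at most one junction.
\end{abstract}

\section{Introduction}

The phase transition of Bernoulli percolation is continuous when all clusters
are finite at the critical point. On $\bbZ^2$, this follows from the theorems of
Harris \cite{Har60} and Kesten \cite{Kes80}. It was later obtained in high
dimension \cite{HS90} and in half-spaces \cite{BGN91}. Damron, Newman and
Sidoravicius \cite{DNS15} treated site percolation on two layers of $\bbZ^2$, and
Duminil-Copin, Sidoravicius and Tassion \cite{DST16} treated bond percolation on
any number of layers. The purpose of this article is to simplify the proof of
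this last result.

\medbreak
The \emph{slab} $\slab$ is the nearest-neighbor graph on
$\bbZ^2\times\{0,\dots,k\}$. Under $\mathbf P_p$, its edges are independently
\emph{open} with probability $p$ and \emph{closed} otherwise. Write
$\{0\longleftrightarrow\infty\}$ for the event that the open cluster of the
origin is infinite, and $p_c(k)$ for the critical parameter. Since $\slab$ has
bounded degree and contains $\bbZ^2$, we have $0<p_c(k)<1$.

\begin{theorem}[\cite{DST16}]\label{thm:main}
For every $k\ge0$, $\mathbf P_{p_c(k)}[0\longleftrightarrow\infty]=0$.
\end{theorem}

The difficulty is that two paths of $\slab$ may pass over each other without
meeting. In \cite{DST16}, they are glued as follows. One orders paths
lexicographically, erases the configuration in a box where the minimal open path
comes close to the other cluster, and rebuilds it with three disjoint paths. One
then follows the minimal path through this surgery in order to recover the
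position of the box, and concludes with a multi-valued map principle. Variants of
this construction appear in \cite{BS15,MR16,NTW17}.

Here we simply open $k+1$ edges. The place where we did so is recognizable
because it is a \emph{junction} between three sets, and a configuration has at
most one junction. This notion is a three-terminal relative of the trifurcations
of Burton and Keane \cite{BK89}. It gives a gluing lemma with an extra hypothesis:
one of the two clusters must have a fair chance of missing the target of the
other. That hypothesis is exactly what an induction on scales provides, and the
induction also replaces the auxiliary sequences of \cite{DST16}.

Several ideas are taken from \cite{DST16}: the relative position of the two boxes
in Fig.~\ref{fig:boxes}, the comparison of targets at scales $n$ and $3n$ (see
also \cite{Tas16}), the distinction between few and many contacts, and the
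standard renormalization step. None of the statements of that paper is used.

\paragraph{A generalization.} As in \cite{DST16}, one may replace
$\{0,\dots,k\}$ by any finite connected graph $G$. In the proof below, a column
becomes a copy of $G$, a straight segment in a column becomes a geodesic, and
only the constants change. We do not discuss finite range models. For long-range
models on $\bbZ^2$, see \cite{ARPS26}.

\paragraph{What about the recent results on $\bbZ^d$?} Kozma and Nitzan
\cite{KN24} reduced continuity on $\bbZ^d$ to a correlation inequality, which was
proved in 2026 \cite{Led26}; see \cite{Bla26,Gou26,Jor26} for expositions. The
preprint \cite{Ope26} addresses all quasi-transitive graphs with $p_c<1$, slabs
included. Wu and Yang \cite{WY26} found a short direct proof for $\bbZ^d$ with
$d\ge3$. Their counting uses that a box of side $2^j$ has at least $8^j$ sites,
so it does not apply as it stands to slabs. Our argument needs none of the
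inequalities of these works, but it is specific to quasi-planar graphs.

\paragraph{Notation.} For $E\subset\bbZ^2$, set $\ol E=E\times\{0,\dots,k\}$.
The \emph{column} over $x\in\bbZ^2$ is $\ol x=\ol{\{x\}}$, and the \emph{shadow}
of a set of vertices of $\slab$ is its projection on $\bbZ^2$. For
$X,Y,D\subset\bbZ^2$, we write $X\lr{D}Y$ if some open path in $\ol D$ joins
$\ol X$ to $\ol Y$, and $X\nlr{D}Y$ otherwise. Paths need not be self-avoiding.
Intervals are intervals of integers, $|\cdot|$ is the sup norm, $B_n=[-n,n]^2$
and $\partial B_n=B_n\setminus B_{n-1}$.

\section{Proof}

\paragraph{Outline of the proof.} We show that if percolation occurs at $p$, then
it occurs at some $q<p$. There are three steps.
\begin{itemize}
\item We state the gluing lemma and deduce that two distant boxes are very likely
to be connected within a region whose size is comparable to their distance.
\item A block argument turns this finite-size criterion into percolation at some
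$q<p$.
\item We prove the gluing lemma by counting junctions.
\end{itemize}
Besides Kolmogorov's zero-one law, we use three classical results.
\begin{itemize}
\item[(H)] Decreasing events are positively correlated \cite{Har60}.
\item[(U)] Almost surely, $\slab$ has at most one infinite cluster
\cite{AKN87,BK89}.
\item[(D)] There is $\ep\in(0,1)$ with the following property \cite{LSS97}. If a
random set of edges of $\bbZ^2$ contains each edge with probability at least
$1-5\ep$, and its restrictions to any two sets of edges at sup-distance at least
$6$ are independent, then it contains an infinite self-avoiding path with
positive probability.
\end{itemize}
\emph{For the rest of the article, $\ep$ is given by {\rm(D)}, and we fix $k$ and
$p\in(0,1)$ such that $\mathbf P_p[0\longleftrightarrow\infty]>0$.}

\subsection{The finite-size criterion}

Let $S=B_u$, where $u$ is a large integer to be chosen, and let $\delta^8$ be the
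probability that no infinite cluster meets $\ol S$. By the zero-one law, $\delta$
tends to $0$ as $u\to\infty$. For $n>u$ and $I\subset\bbZ$, consider the
probability of missing the target $\{n\}\times I$:
\[
f_n(I)=\Pp{S\nlr{B_n}\{n\}\times I}.
\]
The boundary $\partial B_n$ is the union of eight symmetric half-sides, so (H)
gives
\begin{equation}\label{eq:half}
f_n([0,n])=f_n([-n,0])\le\delta .
\end{equation}

\begin{lemma}[Gluing Lemma]\label{lem:gluing}
Given $\eta>0$, the following holds for every sufficiently large $u$. Let $n>u$,
let $I=[-a,a]$ with $0\le a<n$, and let $v=(2n,y)$ with $y\in\bbZ$. If
$f_n(I)\ge\eta$, then
\[
\Pp{S\nlr{B_{2|v|}}v+S}\le f_{3n}(y+I)+\eta .
\]
\end{lemma}

We postpone the proof to Section~\ref{sec:gluing} and derive the criterion.

\begin{proposition}\label{prop:criterion}
For some $u$, there are infinitely many $v\in\bbZ^2$ such that
\begin{equation}\label{eq:criterion}
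\Pp{S\lr{B_{2|v|}}v+S}\ge1-2\ep .
\end{equation}
\end{proposition}

\begin{proof}
Set $\eta=\min\{\ep^5,(1-p)^{4(k+1)}\}$, and take $u$ so large that
Lemma~\ref{lem:gluing} applies and $\delta<\eta$. Suppose that for some $n_0>u$,
\eqref{eq:criterion} fails whenever $|v|\ge n_0$. Let $n_j=3^jn_0$, and let $I_j$
be the interval centered at $0$ with $5^j$ elements. We show by induction that
\begin{equation}\label{eq:induction}
f_{n_j}(I_j)\ge\eta\qquad\text{for all }j\ge0 .
\end{equation}
For $j=0$, it suffices to close the $4(k+1)$ edges leaving the column over
$(n_0,0)$. If \eqref{eq:induction} holds for $j$, then $I_j$ does not contain
$[0,n_j]$, by \eqref{eq:half}. Lemma~\ref{lem:gluing} therefore applies, and gives
$f_{n_{j+1}}(y+I_j)\ge2\ep-\eta\ge\ep$ for every $y$. Since $I_{j+1}$ is the union
of five translates of $I_j$, (H) yields $f_{n_{j+1}}(I_{j+1})\ge\ep^5\ge\eta$.

But $5^j$ grows faster than $3^j$, so $I_j$ contains $[0,n_j]$ for large $j$.
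Then \eqref{eq:induction} contradicts \eqref{eq:half}.
\end{proof}

\subsection{The renormalization step}

Fix $u$ as in Proposition~\ref{prop:criterion}. For $m>u$, let $U_m(z)$ be the
event that at most one cluster of the configuration restricted to $\ol{z+B_m}$
meets both $\ol{z+S}$ and $\ol{z+\partial B_m}$. By (U), almost surely, any two
vertices of $\ol S$ are connected or one of them lies in a finite cluster. Hence
$U_m(0)$ almost surely holds for all large $m$, and we may fix $m$ with
$\Pp{U_m(0)}\ge1-\ep$.

Now choose $v$ satisfying \eqref{eq:criterion} with $|v|>2m$, and let $w$ be its
image under the rotation by $\pi/2$. We identify $\bbZ v+\bbZ w$ with the square
lattice. An edge $\{z,z'\}$ of this lattice, with $z'-z\in\{v,w\}$, is \emph{good}
if
\[
z+S\lr{z+B_{2|v|}}z'+S
\]
and both $U_m(z)$ and $U_m(z')$ occur. This event has probability at least
$1-4\ep$ and depends only on the edges in $\ol{z+B_{2|v|}}$. By continuity and
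symmetry, there is $q<p$ such that every edge is good with
$\mathbf P_q$-probability at least $1-5\ep$. Edges at sup-distance at least $6$ in
the new lattice depend on disjoint boxes, since $6/\sqrt2>4$. By (D), with
positive $\mathbf P_q$-probability there is an infinite self-avoiding path of good
edges.

If two good edges share an endpoint $z$, the two corresponding open paths start in
$\ol{z+S}$ and leave $\ol{z+B_m}$, so $U_m(z)$ forces them to be connected. Thus
$\slab$ contains an infinite cluster with positive $\mathbf P_q$-probability, and
$p>q\ge p_c(k)$. Theorem~\ref{thm:main} follows, once Lemma~\ref{lem:gluing} is
proved.

\subsection{The proof of Lemma~\ref{lem:gluing} (the gluing lemma)}
\label{sec:gluing}

Define the following subsets of $\bbZ^2$ (see Fig.~\ref{fig:boxes}):
\[
S'=v+S,\qquad \Lambda=v+B_n,\qquad Z=\{3n\}\times(y+I),\qquad D=B_{3n}\cup\Lambda .
\]
Note that $D\subset B_{2|v|}$, that $S$ is disjoint from $\Lambda$, and that $Z$
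lies on the right side of $\Lambda$. Consider the events
\[
\calA=\{S\lr{D}Z\}\cap\{S\nlr{D}S'\},\qquad \calX=\calA\cap\{S'\nlr{\Lambda}Z\}.
\]
Since $\Pp{S\nlr{D}Z}\le f_{3n}(y+I)$, it is enough to show that
$\Pp{\calA}\le\eta$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-3,-3) rectangle (3,3);
\draw (1,0) rectangle (3,2);
\fill[gray!50] (-.2,-.2) rectangle (.2,.2);
\fill[gray!50] (1.8,.8) rectangle (2.2,1.2);
\draw[line width=2.5pt] (3,.7)--(3,1.3);
\draw[dashed,thick] plot[smooth] coordinates
  {(.2,0) (.6,.35) (1,.3) (1.8,.35) (2.5,.65) (3,1)};
\draw[thick] plot[smooth] coordinates {(2.2,1.1) (2.5,1.55) (3,1.7)};
\draw[thick] plot[smooth] coordinates {(2.1,.8) (2.4,.3) (3,.25)};
\node at (-.5,0) {$S$};
\node at (1.5,1.1) {$S'$};
\node at (3.35,1) {$Z$};
\node at (2,2.3) {$\Lambda$};
\node at (.55,.65) {$\gamma$};
\node at (-2.4,2.6) {$B_{3n}$};
\end{tikzpicture}
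\caption{Seen from above, a path from $S$ to $Z$ cannot avoid both $S'$ and two
paths from $S'$ that end on either side of $Z$.}
\label{fig:boxes}
\end{figure}

Let $\calC$ be the graph formed by the vertices and open edges that are connected
to $\ol S$ in $\ol D$. It determines whether $\calA$ occurs. Given $\calC$, the
edges with no endpoint in $\calC$ are still independent and open with probability
$p$. On $\calA$, an open path in $\ol\Lambda$ starting from $\ol{S'}$ can use only
such edges, so $S'\nlr{\Lambda}Z$ has conditional probability at least
$f_n(I)\ge\eta$. Hence $\Pp{\calX}\ge\eta\,\Pp{\calA}$, and it remains to prove
that
\begin{equation}\label{eq:goal}
\Pp{\calX}\le\eta^2 .
\end{equation}

\paragraph{Definition.} \emph{On $\calA$, let $\gamma$ be a shortest open path
from $\ol S$ to $\ol Z$ in $\ol D$, chosen as a function of $\calC$. Let $W$ be
the shadow of the part of $\gamma$ after its last vertex outside $\ol\Lambda$. Let
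$K$ be the set of vertices connected to $\ol{S'}$ by open paths in
$\ol{\Lambda\setminus W}$. A \emph{contact} is an edge, open or closed, between
$K$ and $\ol W$. Let $N$ be the number of contacts.}

\medbreak
Because $D$ has no point to the right of $\Lambda$, the planar path $W$ runs in
$\Lambda$ from the left, top or bottom side to $Z$. It avoids $S'$, and $K$ is
disjoint from $\calC$, because $S\nlr{D}S'$. We show that on $\calX$, the number
$N$ can be neither small nor large.

\begin{fact}\label{fact:few}
For every $t>0$, $\Pp{\calX\cap\{N<t\}}\le2\delta(1-p)^{-t}$.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fact:few}]
Let $\calY=\calA\cap\{K\cap\ol Z=\emptyset\}\cap\{N<t\}$. This event contains
$\calX\cap\{N<t\}$ and is determined by $\calC$ and $K$. Reveal $\calC$, and then
$K$. The second step examines only edges in $\ol{\Lambda\setminus W}$, so each
contact is either known to be closed (if it touches $\calC$) or not yet examined.
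Thus, with probability at least $(1-p)^t\,\Pp{\calY}$, the event $\calY$ occurs
and all contacts are closed.

In that case, $K$ contains every vertex connected to $\ol{S'}$ in $\ol\Lambda$.
The shadow of $K$ is a connected subset of $\Lambda$ that avoids $Z$ and $W$. It
cannot meet the right side of $\Lambda$ both above and below $Z$, since by
planarity it would then meet $W$. So $S'$ fails to be connected in $\Lambda$ to
one of the two half-sides $\{3n\}\times[y,y+n]$ and $\{3n\}\times[y-n,y]$. By
\eqref{eq:half}, this has probability at most $2\delta$.
\end{proof}

\begin{fact}\label{fact:many}
$\mathbf E_p[N\mathbf 1_{\calX}]\le4(k+1)p^{-(k+1)}$.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fact:many}]
Call a column \emph{wired} if its $k$ edges are open. A point $x\in\Lambda$ is a
\emph{junction} if $\ol x$ is wired and the following two properties hold.
\begin{itemize}
\item[\bf J1] $S'\lr{\Lambda}\{x\}$, and $\ol x$ is met by every open path from
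$\ol{S'}$ to $\ol S$ in $\ol D$ and by every open path from $\ol{S'}$ to $\ol Z$
in $\ol\Lambda$.
\item[\bf J2] There are two open paths, one from $\ol x$ to $\ol S$ in $\ol D$ and
one from $\ol x$ to $\ol Z$ in $\ol\Lambda$, such that $\ol x$ is the only wired
column met by both.
\end{itemize}

\emph{A configuration has at most one junction.} Suppose that $x\ne x'$ are
junctions. Take an open path in $\ol\Lambda$ from $\ol{S'}$ to
$\ol x\cup\ol{x'}$, stopped at its first visit to this set. By symmetry, assume
that it ends in $\ol x$. As $\ol x$ is wired, we can continue it along either of
the two paths given by {\bf J2} for $x$. By {\bf J1} for $x'$, both of these paths
meet the wired column $\ol{x'}$, which contradicts {\bf J2}.

\emph{Opening $k+1$ edges at a contact creates a junction.} Fix $x\in\Lambda$ and
one of the $4(k+1)$ edges $e$ leaving $\ol x$. Let $\calX_{x,e}$ be the event that
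$\calX$ occurs, $x\in W$, and $e$ joins $\ol x$ to $K$. Take $\omega\in\calX_{x,e}$,
and open $e$ and the $k$ edges of $\ol x$. Property {\bf J1} now holds: $e$ links
$K$ to $\ol x$, and an open path avoiding $\ol x$ was already open in
$\omega\in\calX$. For {\bf J2}, cut $\gamma$ in two at its last visit to $\ol x$.
The second piece stays in $\ol\Lambda$ since $x\in W$. If both pieces met another
wired column, that column would be wired in $\omega$, and going straight along it
would shorten $\gamma$. So $x$ is a junction.

The event that $x$ becomes a junction when these $k+1$ edges are opened is
independent of their states, and it contains $\calX_{x,e}$. Therefore
$\Pp{x\text{ is a junction}}\ge p^{k+1}\,\Pp{\calX_{x,e}}$. Summing over $x$ and
$e$, we get
\[
p^{k+1}\,\mathbf E_p[N\mathbf 1_{\calX}]
\le4(k+1)\sum_{x\in\Lambda}\Pp{x\text{ is a junction}}\le4(k+1).\qedhere
\]
\end{proof}

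\noindent The two facts and Markov's inequality give
\[
\Pp{\calX}\le\frac{4(k+1)}{p^{k+1}\,t}+\frac{2\delta}{(1-p)^t}.
\]
Fix $t$ so that the first term is at most $\eta^2/2$. Since $\delta\to0$, the
second term is also at most $\eta^2/2$ for all large $u$, whatever $n$, $a$ and
$y$ are. This proves \eqref{eq:goal}, and with it Lemma~\ref{lem:gluing} and
Theorem~\ref{thm:main}.\qed

\end{document}
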